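\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{theore}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rrema}[theore]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\newcommand\ob{^{-1}}
\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\au{\underline{A}}
\newcommand\hu{\underline{H}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\z{\mathbb{Z}}
\newcommand\m{\mathfrak{m}}
\newcommand\ch{\mathcal{H}}
\newcommand\lt{\otimes^{L}}
\DeclareMathOperator\obj{Obj}
\DeclareMathOperator\id{id}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\kar{Kar}
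\DeclareMathOperator\perf{Perf}
\DeclareMathOperator\proj{proj}
\DeclareMathOperator\loc{Loc}
\DeclareMathOperator\tor{Tor}
\DeclareMathOperator\tot{Tot}
\DeclareMathOperator\enom{End}
\DeclareMathOperator\rhom{RHom}

\begin{document}

\title{Localizations of additive categories at complexes and weight structures; weight-exact localizations with long kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Sosnilo proved that a weight structure descends to the Verdier quotient by any set of objects of weight length at most $1$, and that the new heart is given by a Cohn localization of the old one. We remove the restriction on length. A weight structure descends to the quotient by a class of bounded below objects if and only if the weight complexes of these generators become contractible in the quotient, and the heart is then universal with this property.

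No bound on the length gives all weight-exact localizations. For each $n$ we construct one whose kernel is generated by a complex of length $n$ and contains no shorter non-zero complex. Kernels without short complexes also exist over finite-dimensional algebras, with the derived category of a field as the quotient.

We also prove that weight-exact localizations are not determined by the heart, and that a universal functor making given complexes contractible need not come from a weight-exact localization. A by-product is a $9$-dimensional algebra whose derived category does not satisfy the telescope conjecture.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $w$ be a weight structure with heart $\hw$ on a triangulated category $\cu$; the basic example is $\cu=K^b(\au)$ for an additive category $\au$. For a class $B\subset\obj\cu$ consider the localization $\pi:\cu\to\cu/\lan B\ra$. One says that $w$ {\it descends} to the quotient if $\pi$ is weight-exact for some weight structure on it. Three questions arise.

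(i) For which $B$ does $w$ descend, and what is the new heart?

(ii) How long must the elements of $B$ be if one wants to obtain every weight-exact localization?

(iii) Can weight-exact localizations be classified in terms of $\hw$ alone, for instance by the universal functors that make some complexes contractible?

The main results of Bondarko and Sosnilo \cite[Theorem 0.1 and \S4.2]{bs} answer (i) when $B$ consists of the cones of a set $S$ of $\hw$-morphisms, that is, of objects of length at most $1$. In this case $w$ always descends, and up to retracts the new heart is the additive (Cohn) localization of $\hw$ at $S$.

We answer all three questions. Let $\hu\subset\cu/\lan B\ra$ be the full subcategory on the objects of $\hw$, and let $u:\hw\to\hu$ be the restriction of $\pi$; we call $u$ the {\it heart functor} of $\pi$. Write $t(X)$ for a weight complex of $X$.

\begin{theore}\label{tmain}
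Let $B$ be any class of $w$-bounded below objects. The following conditions are equivalent.

(a) $w$ descends to $\cu/\lan B\ra$.

(b) The complex $u(t(X))$ is contractible for each $X\in B$.

(c) An additive functor $F:\hw\to\au'$ factors through $u$ exactly when $F(t(X))$ is contractible for each $X\in B$, and the factorization is unique.

If they hold, the heart of the quotient is the Karoubi-closure of $\hu$. For $\cu=K^b(\au)$ one may replace $\hw$ by $\au$ and $t(X)$ by $X$.
\end{theore}

For cones of $\hw$-morphisms condition (b) is a tautology, so this contains the theorems of \cite{bs} quoted above. Theorem \ref{tdesc} also treats unbounded generators and localizing subcategories.

One would like a converse to \cite{bs}, saying that the kernel of a weight-exact localization is generated by objects of length $1$, or at least of some fixed length. All statements of this sort are false.

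\begin{theore}\label{tlong}
Let $k$ be a field and $n\ge1$.

1. Let $R_n=k\lan x_1,\dots,x_n\ra/(x_1x_2,x_2x_3,\dots,x_{n-1}x_n)$. The localization of $K^b(\proj R_n)$ by the augmentation module $k$ is weight-exact. The generator $k$ has length $n$, and no non-zero object of the kernel is shorter. The same holds for the localizing subcategory of $D(R_n)$ generated by $k$.

2. Let $R_\infty=k\lan x,y\ra/(xy,y^2)$. The quotient of $D(R_\infty)$ by the localizing subcategory generated by $k$ is weight-exact, and this subcategory contains no non-zero object of finite length.

3. There are a finite-dimensional algebra $R$ with four simple modules and a weight-exact Verdier localization $K^b(\proj R)\to K^b(\proj k)$ whose kernel is non-zero and contains no non-zero object of length less than $n$.
\end{theore}

Here length always means weight length (see \S\ref{snot}). Next, by \cite{bs} a Cohn localization of $\hw$ is realized by a localization of {\it every} $\cu$ with this heart. For longer complexes this fails, and the answer to (iii) is negative.

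\begin{theore}\label{theart}
1. There are two triangulated categories with bounded weight structures and the same heart, and a weight-exact localization of the first whose heart functor does not come from any weight-exact localization of the second.

2. There are an additive category $\au$, linear over a field, and a set of bounded complexes over it such that the universal additive functor making them contractible exists, but is not the heart functor of any weight-exact localization of $K^b(\au)$.
\end{theore}

So condition (b) of Theorem \ref{tmain}, which refers to the quotient, cannot be replaced by the mere existence of a universal functor, even if one is allowed to change $B$.

The paper is organized as follows. Notation is fixed in \S\ref{snot}. In \S\ref{sdesc} we show that the objects whose weight filtration is split by a given exact functor form a triangulated subcategory, and deduce Theorem \ref{tmain}. Theorem \ref{tlong} is proved in \S\ref{slong}. In \S\ref{sheart} we deform a monomial algebra by a Massey product and obtain Theorem \ref{theart}.

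\begin{rrema}
We describe the relation of these results to earlier work.

1. A different criterion is Theorem 3.1.3(1) of \cite{bs2}: $w$ descends to $\cu/\du$ if and only if {\it every} $X\in\obj\du$ fits into a $\du$-distinguished triangle $X'\to X\to X''$ whose arrows factor through $\cu_{w\le0}$ and $\cu_{w\ge0}$, respectively. Our criterion concerns only a generating class, which may be chosen arbitrarily. The construction of weight-exact localizations developed in \cite{bs2} and \cite{bsh} uses generators that are either of length at most $1$ or weight-degenerate; see Remark \ref{rdesc}(1).

2. Hearts of weight-exact localizations were described by means of weight complexes in \S3 of \cite{bs2}. Our implication (a)$\implies$(c) is a variation of that description, and we claim no novelty for its method. Universal rings making perfect complexes acyclic were introduced by Krause \cite[Definition 15.1]{kr}; a sufficient condition for their existence is given in \cite[Lemma 3.6]{cx}.

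3. Certain two-dimensional normal commutative rings have flat epimorphisms that are not Cohn localizations \cite{amstv}. This already shows that length $1$ does not suffice in (ii). Theorem \ref{tlong} excludes every bound. Its first two parts use the fact that monomial algebras become much simpler modulo torsion modules; for graded modules this is a theorem of Holdaway and Smith \cite{hs}.
\end{rrema}

\section{Some notation and conventions}\label{snot}

We enlarge the universe when necessary, so that all localizations exist. Complexes are graded homologically, and modules are right modules unless stated otherwise. For a ring $R$ we write $\proj R$ for the category of finitely generated projective modules, and $\perf R=K^b(\proj R)\subset D(R)$. The idempotent completion of $\au$ is denoted by $\kar(\au)$. The {\it Karoubi-closure} of a class of objects consists of all their retracts in the ambient category.

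For $B\subset\obj\cu$ we write $\lan B\ra$ for the thick subcategory generated by $B$. If $\cu$ has coproducts, $\loc(B)$ is the localizing subcategory generated by $B$. We write $X\perp Y$ if $\cu(X,Y)=0$.

A {\it weight structure} $w$ on $\cu$ is a pair of Karoubi-closed classes $\cu_{w\le0}$, $\cu_{w\ge0}$ satisfying the following conditions, in which $\cu_{w\le i}=\cu_{w\le0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge0}[i]$. We require that $\cu_{w\le0}\subset\cu_{w\le1}$, $\cu_{w\ge1}\subset\cu_{w\ge0}$, $\cu_{w\le0}\perp\cu_{w\ge1}$, and that for each $X$ and $i$ there is a distinguished triangle
\begin{equation}\label{ewd}
X_{\le i}\to X\to X_{\ge i+1},\qquad X_{\le i}\in\cu_{w\le i},\quad X_{\ge i+1}\in\cu_{w\ge i+1}.
\end{equation}
The classes $\cu_{w\le i}$ and $\cu_{w\ge i}$ are extension-closed. Set $\cu_{[i,j]}=\cu_{w\ge i}\cap\cu_{w\le j}$. The {\it heart} $\hw$ is the full subcategory on $\cu_{[0,0]}$.

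An object has {\it length} at most $l$ if it lies in some $\cu_{[i,i+l]}$. It is {\it bounded} if it has finite length, and {\it bounded below} if it lies in some $\cu_{w\ge i}$. An exact functor is {\it weight-exact} if it respects both classes. If $w$ descends along a localization $\pi$, the new heart is the Karoubi-closure of $\pi(\hw)$; see \S4.2 of \cite{bs}, where this is proved for any weight-exact functor that is surjective on objects.

We use the following standard examples; see \cite{bws} and \cite{bs2}.
\begin{itemize}
\item Stupid truncations give a weight structure on $K^b(\au)$. Its heart is the Karoubi-closure of $\au$.
\item If $\Lambda$ is a differential graded (dg) algebra concentrated in non-negative degrees, then $\perf\Lambda=\lan\Lambda\ra\subset D(\Lambda)$ has a bounded weight structure. Its heart consists of the retracts of the modules $\Lambda^m$ and is equivalent to $\proj H_0(\Lambda)$.
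\item $D(R)$ has a weight structure for which $D(R)_{w\ge0}$ consists of the complexes without homology in negative degrees. The class $D(R)_{[i,j]}$ consists of the objects isomorphic to complexes of projective modules concentrated in degrees $i,\dots,j$.
\end{itemize}

\section{Split objects, and the descent of weight structures}\label{sdesc}

Throughout this section $w$ is an arbitrary weight structure on $\cu$. We recall weight complexes, prove the key Proposition \ref{psplit}, and then apply it to localizations.

\subsection{A reminder on weight complexes}

Choose triangles (\ref{ewd}) for all $i$. Orthogonality gives the following lifting property.

\medskip
(L) {\it A morphism $M\to X$ with $M\in\cu_{w\le i}$ lifts to $X_{\le i}$. The lift is unique if $M\in\cu_{w\le i-1}$.}
\medskip

In particular, there are unique morphisms $c_i=c_i(X):X_{\le i}\to X_{\le i+1}$ over $X$.

\begin{pr}\label{pwc}
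1. There are distinguished triangles
$$X_{\le i-1}\xrightarrow{c_{i-1}}X_{\le i}\xrightarrow{e_i}X_i[i]\xrightarrow{\partial_i}X_{\le i-1}[1]$$
with $X_i\in\obj\hw$. The objects $X_i$ and the morphisms $d_i=e_{i-1}\partial_i$ (we omit shifts of morphisms) form a {\it weight complex} $t(X)$. Up to homotopy equivalence it does not depend on the choices.

2. Any additive functor $G$ from $\hw$ to an abelian category extends to a homological functor $\ch$ on $\cu$ such that $\ch(X[-i])\cong H_i(G(t(X)))$. In particular, $\ch$ kills $\cu_{w\le-1}$ and $\cu_{w\ge1}$.
\end{pr}
\begin{proof}
See \S\S1.5 and 3 of \cite{bws} for assertion 1, and Theorem 2.1.2 of \cite{bwc} for assertion 2.
\end{proof}

An object of $K^b(\au)$ is its own weight complex, and so is a bounded below complex of projective modules in $D(R)$. A weight-exact functor respects the morphisms $c_i$ and weight complexes.

\subsection{Objects split by an exact functor}

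Let $\pi:\cu\to\cu'$ be any exact functor; no weight structure on $\cu'$ is assumed.

\begin{defi}
An object $X$ is {\it $\pi$-split} if $\pi(c_i(X))=0$ for all $i\in\z$.
\end{defi}

\begin{pr}\label{psplit}
1. If $X$ is $\pi$-split and $M\in\cu_{w\le i}$, then $\pi$ kills all morphisms $M\to X_{\le i+1}$. The property of being $\pi$-split does not depend on the triangles (\ref{ewd}).

2. The $\pi$-split objects form a triangulated subcategory of $\cu$.

3. If $X$ is $\pi$-split, then the complex $\pi(t(X))$ over the additive category $\cu'$ is contractible. The converse holds if $X$ is bounded below.
\end{pr}
\begin{proof}
1. Since $M\perp X_{i+1}[i+1]$, a morphism $M\to X_{\le i+1}$ factors through $c_i$. For a second choice of triangles, (L) shows that $c'_i$ is a composition $X'_{\le i}\to X_{\le i+1}\to X'_{\le i+1}$. Hence $\pi(c_i')=0$.

2. Stability under shifts is clear. Let $X\to Y\to Z$ be a distinguished triangle in which $X$ and $Z$ are $\pi$-split, and fix $i$. We truncate $X$ and $Z$ at different places; this is the idea behind the exactness of virtual $t$-truncations in \S2.5 of \cite{bws}.

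By (L), the composition $Z_{\le i+1}[-1]\to Z[-1]\to X$ lifts to $X_{\le i}$. The $3\times3$ lemma \cite[Proposition 1.1.11]{bbd} gives a commutative diagram with distinguished rows and columns:
$$\begin{CD}
X_{\le i}@>{a}>>Y'@>{b}>>Z_{\le i+1}\\
@VVV@VVV@VVV\\
X@>>>Y@>>>Z\\
@VVV@VVV@VVV\\
X_{\ge i+1}@>>>Y''@>>>Z_{\ge i+2}
\end{CD}$$
Here $Y'\in\cu_{w\le i+1}$ and $Y''\in\cu_{w\ge i+1}$. Therefore there are morphisms $\phi:Y_{\le i}\to Y'$ and $\psi:Y'\to Y_{\le i+1}$ over $Y$, and $\psi\phi=c_i(Y)$ by (L).

Assertion 1 for $Z$ gives $\pi(b\phi)=0$. Hence $\pi(\phi)$ factors through $\pi(a)$. Next, $\psi a$ is a lift of $X_{\le i}\to Y$ to $Y_{\le i+1}$. Another lift is the composition of $c_i(X)$ with a lift of $X_{\le i+1}\to Y$. These two lifts coincide by (L), so $\pi(\psi a)=0$. Thus $\pi(c_i(Y))=0$.

3. Put $Q_i=\pi(X_{\le i})[-i]$. We have distinguished triangles
$$Q_i\xrightarrow{e_i}\pi(X_i)\xrightarrow{\partial_i}Q_{i-1}\xrightarrow{\pm\pi(c_{i-1})}Q_i[1].$$
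If $X$ is $\pi$-split then $\pi(X_i)\cong Q_i\oplus Q_{i-1}$, and $d_i$ is the identity on $Q_{i-1}$ and zero on $Q_i$. This complex is contractible.

Conversely, let $h$ be a contraction of $\pi(t(X))$, where $X$ is bounded below. We may take $X_{\le i}=0$ for $i\ll0$ and use induction on $i$. Suppose that $\pi(c_{i-1})=0$; then $e_i:Q_i\to\pi(X_i)$ is a monomorphism. As $d_ie_i=0$, we have
$$e_i=d_{i+1}he_i=e_i\partial_{i+1}he_i.$$
So $\partial_{i+1}he_i=\id_{Q_i}$, and hence $\pi(c_i)=0$.
\end{proof}

\subsection{The descent criterion and the heart}

\begin{theo}\label{tdesc}
Let $B\subset\obj\cu$ be arbitrary, and let $\pi:\cu\to\cu/\lan B\ra$ be the localization, with heart functor $u:\hw\to\hu$.

1. $w$ descends if and only if all elements of $B$ are $\pi$-split.

2. If the elements of $B$ are bounded below, this is equivalent to the contractibility of $u(t(X))$ for all $X\in B$.

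3. If $\cu$ has coproducts and $\cu_{w\ge0}$ is closed under them, then assertions 1 and 2 also hold for $\cu/\loc(B)$.

4. Assume that $w$ descends to $\cu/\lan B\ra$. Then an additive functor $F:\hw\to\au'$ factors through $u$ if and only if $F(t(X))$ is contractible for all $X\in B$. The factorization is unique.

5. Let $\au\subset\hw$ be a full additive subcategory whose Karoubi-closure is $\hw$ and which contains the terms of $t(X)$ for all $X\in B$. Then assertion 4 holds for $\au$ and the full subcategory of $\hu$ on $\obj\au$.
\end{theo}
\begin{proof}
1. Suppose that $w$ descends and $\pi(X)=0$. Then $\pi(X_{\le i+1})\cong\pi(X_{\ge i+2})[-1]$ has weights $\ge i+1$, whereas $\pi(X_{\le i})$ has weights $\le i$. So $\pi(c_i)=0$.

Conversely, let the elements of $B$ be $\pi$-split. By Proposition \ref{psplit}(2), so are all objects of the smallest strictly full triangulated subcategory $\du$ containing $B$. Note that $\cu/\du=\cu/\lan B\ra$. The Karoubi-closures of $\pi(\cu_{w\le0})$ and $\pi(\cu_{w\ge0})$ clearly satisfy all the axioms except possibly orthogonality.

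Let $M\in\cu_{w\le0}$ and $N\in\cu_{w\ge1}$. A morphism $\pi(M)\to\pi(N)$ has the form $\pi(f)\pi(s)\ob$, where $f:W\to N$ and $W\xrightarrow{s}M\to X$ is a distinguished triangle with $X\in\obj\du$. Lift $M\to X$ to $X_{\le0}$ and compose with $c_0$. We get a lift $g:M\to X_{\le1}$ such that $\pi(g)=0$.

Choose a distinguished triangle $W'\xrightarrow{s'}M\xrightarrow{g}X_{\le1}$. Then $W'\in\cu_{w\le0}$, the morphism $\pi(s')$ is a split epimorphism, and $s'=sr$ for some $r:W'\to W$. Since $W'\perp N$, we obtain
$$\pi(f)\pi(s)\ob\pi(s')=\pi(fr)=0.$$
Hence $\pi(f)\pi(s)\ob=0$.

2. Apply Proposition \ref{psplit}(3).

3. Coproducts of triangles (\ref{ewd}) are triangles of the same kind. A morphism is killed by $\pi$ if and only if it factors through $\loc(B)$. So $\pi$-split objects are closed under coproducts, and the arguments above apply with $\du=\loc(B)$.

4. The ``only if'' part follows from assertion 1 and Proposition \ref{psplit}(3).

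Assume that all the complexes $F(t(X))$ are contractible. Let $G(P)=\au'(-,F(P))$; this is a functor from $\hw$ to the abelian category of additive presheaves on $\au'$. The corresponding homological functor $\ch$ kills all shifts of the elements of $B$. Hence it kills $\lan B\ra$ and factors through $\pi$. Restricting the resulting functor to $\hu$ and applying the Yoneda lemma, we obtain a factorization of $F$.

Now let $F=\bar Fu$ be any factorization. Consider an $\hu$-morphism $\phi=\pi(f)\pi(s)\ob$, where $s:W\to P$ has its cone in $\lan B\ra$ and $f:W\to Q$. Write $\iota$ for the morphism $W_{\le0}\to W$. By orthogonality in $\cu$ we have $s\iota=\varepsilon e_0$ and $f\iota=ge_0$ for some $\varepsilon:W_0\to P$ and $g:W_0\to Q$. By orthogonality in the quotient, $\pi(s)\ob=\pi(\iota)\sigma$ for some $\sigma$. So $z=\pi(e_0)\sigma\in\hu(P,W_0)$ satisfies
\begin{equation}\label{efrac}
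u(d_0)z=0,\qquad u(\varepsilon)z=\id_P,\qquad u(g)z=\phi.
\end{equation}

As $\ch(W_{\le-2}[1])=0$, the map $\ch(W_{\le-1}[1])\to G(W_{-1})$ is injective. Therefore the image of $\ch(e_0)$ is the kernel of $G(d_0)$. Evaluating presheaves at $F(P)$, we find that $\bar F(z)=\ch(e_0)(\zeta)$ for some $\zeta$. For $\xi=\ch(\iota)(\zeta)$ the equalities (\ref{efrac}) give $\ch(s)(\xi)=\id_{F(P)}$ and $\ch(f)(\xi)=\bar F(\phi)$. Since $\ch(s)$ is invertible, $\bar F(\phi)$ is determined by $F$.

5. Present each object of $\hw$ as a retract of an object of $\au$, using the trivial presentation for the objects of $\au$. This extends a functor $F:\au\to\au'$ to $\hw\to\kar(\au')$, and it extends any factorization of $F$ compatibly to $\hu$. It remains to apply assertion 4.
\end{proof}

This proves Theorem \ref{tmain}; for (c)$\implies$(b) one takes $F=u$.

\begin{coro}\label{cdesc}
1. If $w$ descends to $\cu/\du_j$ for every member of a family of subcategories, then it descends to $\cu/\lan\bigcup_j\obj\du_j\ra$.

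2. If $w$ descends to $\cu/\lan B\ra$ and $\Phi:(\cu,w)\to(\cu_1,w_1)$ is weight-exact, then $w_1$ descends to $\cu_1/\lan\Phi(B)\ra$.

3. If $w$ descends to $\cu/\lan B\ra$, then a bounded object $X$ belongs to $\lan B\ra$ if and only if $u(t(X))$ is contractible.

4. Let $w$ be bounded and $\hw\cong\proj R$, where $R$ is right semihereditary. Then the kernel of any weight-exact localization of $\cu$ is generated, as a thick subcategory, by objects of length at most $1$.
\end{coro}
\begin{proof}
1--2. The morphisms $c_i$ of the generators remain zero in the new quotient.

3. By Theorem \ref{tdesc}(1) the objects of $\lan B\ra$ are $\pi$-split. A bounded $\pi$-split object is killed by $\pi$, since one can take $c_i=\id_X$ for $i\gg0$. Now apply Proposition \ref{psplit}(3).

4. Over $R$, a bounded complex of finitely generated projective modules is a direct sum of two-term complexes. Let $S$ be the set of their differentials, taken for all $t(X)$ with $X$ in the kernel. These morphisms are inverted by $u$, so their cones lie in the kernel. They generate it by assertion 3, applied to the localization by these cones.
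\end{proof}

\begin{rema}\label{rdesc}
1. A generator $X$ is automatically $\pi$-split if it has length at most $1$. The same is true if it lies in all $\cu_{w\ge i}$ (take $X_{\le i}=0$) or in all $\cu_{w\le i}$ (take $X_{\le i}=X$). These are the three kinds of generators allowed in \cite[Theorem 1.2.1]{bsh}.

2. The equalities (\ref{efrac}) describe a morphism of $\hu$ through a linear system with coefficients in $\hw$. They replace the presentation $g\circ s\ob\circ i$ of \S3.1 of \cite{bs}. The solution $z$ of the first two equations need not be unique, but the argument above (for $F=u$) shows that $u(g)z$ is.
\end{rema}

\section{On the length of objects in the kernel}\label{slong}

In this section we prove Theorem \ref{tlong}; $k$ is an arbitrary field.

\subsection{Monomial algebras}

A {\it quadratic monomial algebra} $R$ is the quotient of the free $k$-algebra on a finite set of letters by some words of length two. Let $\m$ be the ideal generated by the letters, so that $R/\m=k$. A {\it chain} is a word in which any two consecutive letters form a relation.

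\begin{pr}\label{pmon}
The weight structure of $D(R)$ descends to $D(R)/\loc(k)$. If the maximal length $n$ of a chain is finite, then $k$ is a perfect complex of length $n$, and the weight structure of $\perf R$ descends to $\perf R/\lan k\ra$.
\end{pr}
\begin{proof}
The words containing no relation form a basis of $R$. Hence $\m=\bigoplus_x xR$, where $x$ runs through the letters. The kernel of the surjection $R\to xR$, $r\mapsto xr$, is the sum of those $yR$ for which $xy$ is a relation.

This gives a free resolution $X$ of $k$ in which $X_i$ has a basis indexed by the chains of length $i$, and the differentials have entries in $\m$. It is spliced from short exact sequences
$$0\to\Omega_{i+1}\to X_i\to\Omega_i\to0,\qquad\Omega_0=k.$$
Each map $\Omega_{i+1}\to X_i$ is a finite direct sum of inclusions into $R$ of direct summands of $\m$. If $n$ is finite, all these modules are perfect.

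The localization $\pi$ inverts $\m\to R$. So it sends all these sequences to split triangles, and $\pi(\Omega_0)=0$. Thus the complex with terms $\pi(X_i)$ is contractible, and we apply Theorem \ref{tdesc}(2,3).
\end{proof}

The longest chain for $R_n$ is $x_1\cdots x_n$. So parts 1 and 2 of Theorem \ref{tlong} follow from the next statement, which even allows flat terms.

\begin{pr}
Let $Y$ be a complex of flat $R$-modules that is concentrated in degrees $0,\dots,l$ and belongs to $\loc(k)$.

1. If $R=R_n$ and $l<n$, then $Y$ is acyclic.

2. If $R=R_\infty$, then $Y$ is acyclic.
\end{pr}
\begin{proof}
Call a module {\it torsion} if each of its elements is killed by a power of $\m$. As there are finitely many letters, torsion modules form a Serre subcategory closed under coproducts. Hence $Y$ has torsion homology. Suppose that $Y$ is not acyclic, and let $M=H_j(Y)$ be its highest non-zero homology module. Then $j\ge0$, and $M$ contains a copy of $k$.

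1. By symmetry, the left module $k$ also has projective dimension $n$. So $\tor_n^R(-,k)$ is left exact, and $\tor_n^R(M,k)\supset\tor_n^R(k,k)\ne0$. Consider the triangle $M[j]\to Y\to\tau_{<j}Y$. The complex $(\tau_{<j}Y)\lt_Rk$ has no homology in degrees $\ge j+n$. Hence $H_{j+n}(Y\otimes_Rk)\cong\tor^R_n(M,k)\neq0$, and $l\ge n$.

2. The algebra $R_\infty$ has the basis $x^i$, $yx^i$ for $i\ge0$. As a left module, $\m=Rx\oplus Ry\cong R\oplus k$. We obtain a distinguished triangle of complexes of vector spaces
$$Y\oplus(Y\otimes_Rk)\to Y\to Y\otimes_Rk,$$
in which the map $Y\to Y$ is the multiplication by $x$. This multiplication is not injective on $M$, so $H_{j+1}(Y\otimes_Rk)\ne0$. For $i>j$ the triangle gives $H_{i+1}(Y\otimes_Rk)\cong H_i(Y\otimes_Rk)$. This is impossible for a bounded complex.
\end{proof}

\begin{rema}
Take $\au=\bigoplus_n\proj R_n$ and localize $K^b(\au)$ by all the augmentation modules. We get a single weight-exact localization of a bounded weight structure whose kernel is not generated by objects of uniformly bounded length.
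\end{rema}

\subsection{Finite-dimensional algebras}

Let $E$ be a vector space with a finite basis, each of whose elements has a {\it type} and an integer {\it level}. Let $e_\tau$ be the projection onto the vectors of type $\tau$. Let $N\subset\enom_k(E)$ be spanned by the matrix units that strictly raise the level. Then
$$R=N\oplus\bigoplus_\tau ke_\tau$$
is an algebra with radical $N$. Its indecomposable projective modules are $P_\tau=e_\tau R$.

The functor $F=-\otimes_RE$ is faithful on $\proj R$, and $F(P_\tau)=e_\tau E$. If $P$ and $P'$ are direct sums of the modules $P_\tau$, then $F(P)$ and $F(P')$ have bases with levels. A morphism $P\to P'$ is the sum of a scalar matrix between summands of equal types and an {\it arbitrary} linear map $F(P)\to F(P')$ that strictly raises the level. Every object of $\perf R$ is isomorphic to a {\it minimal} complex, that is, to one whose differential strictly raises the level.

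\begin{lem}\label{lineq}
Let $X$ be minimal and $F(X)$ be acyclic. Then for every level $\ell$ and degree $i$ we have
$$\dim F^{=\ell}(X_i)\le\dim F^{<\ell}(X_{i+1})+\dim F^{>\ell}(X_{i-1}),$$
where the superscripts indicate the spans of the basis vectors of the corresponding levels.
\end{lem}
\begin{proof}
Consider the subcomplexes $F^{>\ell}\subset F^{\ge\ell}\subset F(X)$. The quotient $F^{\ge\ell}/F^{>\ell}$ has zero differential. So its dimension in degree $i$ is at most $\dim H_i(F^{\ge\ell})+\dim H_{i-1}(F^{>\ell})$. Finally, $H_i(F^{\ge\ell})\cong H_{i+1}(F(X)/F^{\ge\ell})$.
\end{proof}

Put $a=n^2$. We use four types $T,V,C,J$ and five levels, with the following numbers of basis vectors:
$$\begin{array}{c|ccccc}
\text{level}&1&2&3&4&5\\\hline
T&1&0&2&0&0\\
V&0&a&2a-1&0&a\\
C&0&0&2&1&0\\
J&0&0&1&0&0
\end{array}$$
Let $\du$ be the kernel of the weight-exact functor $F:\perf R\to\perf k$.

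\begin{pr}\label{pfd}
1. $\du$ contains no non-zero object of length less than $n$.

2. There is a bounded complex $G$ over $\proj R$ such that $H_*(F(G))$ is one-dimensional and is spanned by a basis vector $g$ of level $5$.

3. For any $Y\in\obj\perf R$ and $\eta\in H_0(F(Y))$ there is a morphism $Z\to Y$ in $\perf R$ such that $H_*(F(Z))$ is one-dimensional, with a generator in degree $0$ that maps to $\eta$.

4. $F$ induces an equivalence $\perf R/\du\to\perf k$.
\end{pr}
\begin{proof}
1. After a shift, such an object is a minimal complex $X$ concentrated in degrees $1,\dots,n$. Let $T_i,V_i,C_i,J_i$ be the multiplicities of the four projective modules in $X_i$. Lemma \ref{lineq} for $\ell=3$ gives
$$(2T_i-T_{i+1})+(2C_i-C_{i-1})+\bigl((2a-1)V_i-aV_{i+1}-aV_{i-1}\bigr)+J_i\le0.$$
Multiply this by $\lambda_i=i(n+1-i)$ and sum over $1\le i\le n$. We have $\lambda_0=\lambda_{n+1}=0$ and $\lambda_{i-1}+\lambda_{i+1}=2\lambda_i-2$. So the coefficients of $T_i,C_i,V_i,J_i$ in the sum are
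$$2\lambda_i-\lambda_{i-1},\qquad2\lambda_i-\lambda_{i+1},\qquad2a-\lambda_i,\qquad\lambda_i.$$
All of them are positive, since $0<\lambda_i\le n^2$. Hence $X=0$.

2. Put $m=2a+1$. Let $\beta_i=i(m-i)$ for $0\le i\le m$, and $\beta_i=0$ otherwise. Set
$$\gamma_i=a(\beta_{i-1}+\beta_{i+1})-(2a-1)\beta_i-\delta_{im}.$$
For $0<i<m$ we have $\gamma_i=\beta_i-2a\ge0$. Also $\gamma_0,\gamma_m\ge0$, and the remaining $\gamma_i$ vanish.

Let $G_i=P_V^{\beta_i}\oplus P_J^{\gamma_i}$, and choose a basis vector $g$ of level $5$ in degree $m-1$. There are $a\beta_{i+1}+a\beta_{i-1}-\delta_{im}$ basis vectors of level $3$ in degree $i$. Match them bijectively with the vectors of level $2$ in degree $i+1$ together with the vectors of level $5$, other than $g$, in degree $i-1$.

All basis vectors except $g$ are now divided into pairs. Let the differential send the vector of smaller level in each pair to its partner, and all other basis vectors to zero. This gives the required complex.

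3. We may assume that $Y$ is minimal; we represent $\eta$ by a cycle. The table shows that the vector $b_0\in F(P_T)$ of level $1$ can be sent by a morphism $P_T\to P$ to any element of $F(P)$. Likewise, the vector of level $4$ in $F(P_C)$ can be sent to any element of $F^{\ge4}(P)$.

Choose $r\ge1$ such that $Y_i=0$ for $i<-r$. Consider the complex
$$Z'=\bigl(P_T\to P_C^{2}\to P_C^4\to\dots\to P_C^{2^r}\bigr)$$
in degrees $0,\dots,-r$. For $0\le j<r$ its differential maps the $2^{j+1}$ vectors of level $3$ in degree $-j$ bijectively onto the vectors of level $4$ in degree $-j-1$. It kills all other basis vectors.

We define $f:Z'\to Y$ degree by degree. Choose $f_0$ with $f_0(b_0)=\eta$. Let $b$ be a vector of level $3$ in degree $-j>-r$. Then $df_{-j}(b)$ has level $\ge4$, since $Y$ is minimal. So we can define $f_{-j-1}$ on the copy of $P_C$ containing $db$ in such a way that $f_{-j-1}(db)=df_{-j}(b)$.

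The identity $fd=df$ also holds on the remaining basis vectors. It holds on $b_0$ because $d\eta=0$, on the vectors $db$ because $d^2=0$, and in degree $-r$ because $Y_{-r-1}=0$.

The homology of $F(Z')$ has a basis consisting of $b_0$ and the vectors $b$ of level $3$ in degree $-r$. For each such $b$, add to $Z'$ a copy of $G$, shifted so that its vector $g$ has degree $-r-1$, and put $db=g$. This is allowed since $g$ has level $5$. We obtain a complex $Z$ for which $b_0$ is a basis of $H_*(F(Z))$. The extension of $f$ by zero is a chain map $Z\to Y$.

4. Identify $\perf k$ with the category of finite-dimensional graded vector spaces, and let $\phi:F(X)\to F(Y)$ be a morphism. Apply assertion 3 (shifted) to each element of a homogeneous basis of the graph of $\phi$ in $F(X\oplus Y)$, and take the direct sum. We get $(s,f):Z\to X\oplus Y$ such that $F(s)$ is invertible and $\phi=F(f)F(s)\ob$.

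Thus the induced functor on $\perf R/\du$ is full. A full exact functor that kills no non-zero object is faithful. It is essentially surjective because $F(P_J)=k$.
\end{proof}

The Grothendieck groups of $\perf R$ and $\perf k$ have ranks $4$ and $1$, so $\du\ne0$. This completes the proof of Theorem \ref{tlong}.

A smaller table gives a kernel with no perfect objects at all. Recall that the telescope conjecture for $D(R)$ asserts that every smashing subcategory is generated by compact objects. Keller \cite{ke} disproved it for a non-noetherian commutative ring; we do not know of an earlier finite-dimensional counterexample.

\begin{pr}
There is a $9$-dimensional $k$-algebra $R$ such that $D(R)$ has a non-zero smashing subcategory without non-zero compact objects.
\end{pr}
\begin{proof}
Let $E$ have basis vectors $b_0,b_1,b_2$ of type $T$ and levels $1,2,2$, and basis vectors $c',c$ of type $C$ and levels $2,3$. Then $\dim N=7$ and $\dim R=9$.

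We compute with left modules. The module $Re_C$ is spanned by $e_C$ and the matrix unit $\epsilon:c'\mapsto c$. So the simple module $kc$ has the resolution $\dots\xrightarrow{\epsilon}Re_C\xrightarrow{\epsilon}Re_C$. Hence $\rhom_R(kc,E)$ is the complex $e_CE\xrightarrow{\epsilon}e_CE\xrightarrow{\epsilon}\cdots$, which is quasi-isomorphic to $k$.

Evaluation at $b_0$ is a surjection $Re_T\to E$. Its kernel is spanned by the two matrix units $b_j\mapsto c$, $j=1,2$, and is isomorphic to $(kc)^2$. The induced map $e_TE\to\rhom_R(kc,E)^2=k^2$ is surjective with kernel $kb_0$. Thus $\rhom_R(E,E)=k$, and dually $E^*\lt_RE=k$.

For $S=\enom_k(E)=E\otimes_kE^*$ this gives $S\lt_RS\cong S$. So $R\to S$ is a homological epimorphism, and the kernel of $-\lt_RS$ is smashing. It contains the non-zero module $S/R$.

A compact object of this kernel is a minimal complex $X$ with $F(X)$ acyclic. Lemma \ref{lineq} gives $2T_i+C_i\le T_{i+1}+C_{i-1}$ for the multiplicities. Summing over $i$, we find that all $T_i$ vanish. Then $C_i\le C_{i-1}$ for all $i$, and so $X=0$.
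\end{proof}

\section{On localizations that are not determined by the heart}\label{sheart}

In this section we prove Theorem \ref{theart}. To avoid signs we take $k=\mathbb{F}_2$.

\subsection{A deformation of a monomial algebra}

Let the indices $a,c$ run through $1,2,3$, and put
$$R=k\lan x_a,y,z_c\ra/(x_ay,\ yz_c).$$
Let $\Lambda$ be the free algebra over the central polynomial ring $k[v]$, $\deg v=1$, on the following generators: $x_a,y,z_c$ of degree $0$, $p_a,q_c$ of degree $1$, and $h_{ac}$ of degree $2$. We make it a dg algebra by setting
$$dv=0,\qquad dp_a=x_ay,\qquad dq_c=yz_c,\qquad dh_{ac}=x_aq_c+p_az_c+\delta_{ac}v.$$

The generators of $\Gamma=\Lambda/v\Lambda$ correspond to the non-empty chains of $R$, and $\Gamma$ is the cobar construction of the Koszul dual coalgebra of $R$. Quadratic monomial algebras are Koszul, so $\Gamma\to R$ is a quasi-isomorphism; see \S\S3.4 and 4.3 of \cite{lv}. The sequence $0\to\Lambda[1]\xrightarrow{v}\Lambda\to\Gamma\to0$ now gives $H_*(\Lambda)=R[v]$.

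Consider the exact functors
$$\Phi=-\lt_\Lambda R:\perf\Lambda\to\perf R,\qquad\Psi=-\otimes_\Lambda\Lambda[v\ob]:\perf\Lambda\to D(\Lambda[v\ob]).$$
The functor $\Phi$ is weight-exact and is an equivalence on hearts; we use it to identify both hearts with $\proj R$. As a $\Lambda$-module, $\Phi(M)$ is the cone of $v:M[1]\to M$.

Call a dg module {\it finite free} if it is free of finite rank as a graded module. Such a module is filtered by the dg submodules $M_{\le i}$ generated by the basis elements of degree $\le i$. The successive quotients are finite sums of shifts of the algebra.

\begin{pr}\label{pdef}
1. $\Psi$ is fully faithful on the heart.

2. If $M$ is perfect and $H_*(\Phi(M))$ is finite-dimensional, then $\Psi(M)=0$.

3. There is a finite free $\Lambda$-module $K$ that fits into a distinguished triangle $k[2]\to\Phi(K)\to k$ in $\perf R$.
\end{pr}
\begin{proof}
1. We have $H_0(\Lambda[v\ob])=R=H_0(\Lambda)$.

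2. The graded $k[v]$-module $H_*(M)$ is bounded below, and $H_*(M)/vH_*(M)$ embeds into $H_*(\Phi(M))$. Hence $H_*(M)$ is finitely generated over $k[v]$; let $\rho$ be its rank.

Let $Y$ be the cone of the multiplication by $y$ on $M$, viewed as a dg $k[v]$-module. It consists of pairs, with $d(m,m')=(dm,\,my+dm')$. The rank of $H_*(Y)$ is at most $2\rho$. Define homogeneous $k[v]$-linear maps $\alpha:M^3\to Y$ and $\beta:Y\to M^3$ by
$$\alpha\bigl((m_a)_a\bigr)=\Bigl(\sum_am_ax_a,\ \sum_am_ap_a\Bigr),\qquad\beta(m,m')=(mq_c+m'z_c)_c.$$
They commute with the differentials, because $dp_a=x_ay$ and $dq_c=yz_c$. If the $m_a$ are cycles, then the component of $\beta\alpha((m_a)_a)$ with index $c$ is
$$\sum_am_a(x_aq_c+p_az_c)=m_cv+d\Bigl(\sum_am_ah_{ac}\Bigr).$$
So the multiplication by $v$ on $H_*(M)^3$ factors through $H_*(Y)$. Thus $3\rho\le2\rho$. Hence $\rho=0$, and $H_*(M)$ is killed by a power of $v$.

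3. The augmentation ideal of $\Gamma$ is a finite free $\Gamma$-module, and $\Gamma$ is quasi-isomorphic to the cone of $v:\Lambda[1]\to\Lambda$. So the augmentation module $k$ of $\Lambda$ is an iterated extension of shifts of $\Lambda$. It is therefore quasi-isomorphic to a finite free module $K$. Since $v$ acts on $k$ by zero, $\Phi(K)$ has the homology module $k$ in degrees $0$ and $2$, and no other homology.
\end{proof}

\subsection{The two counterexamples}

Let $X$ be the finite free resolution of the $R$-module $k$. By Proposition \ref{pmon}, the localization $\perf R\to\perf R/\lan k\ra$ is weight-exact. Denote its heart functor by $u$; it is the universal additive functor making $X$ contractible. Corollary \ref{cdesc}(3) gives the following property.

\medskip
$(*)$ {\it If $Y\in\obj\perf R$ and $u(t(Y))$ is contractible, then $H_*(Y)$ is finite-dimensional.}

\begin{theo}
No weight-exact localization of $\perf\Lambda$ has $u$ as its heart functor.
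\end{theo}
\begin{proof}
Suppose that $\perf\Lambda/\du$ is such a localization, and let $M\in\obj\du$. Then $u(t(M))$ is contractible, and $t(M)$ is also a weight complex of $\Phi(M)$. By $(*)$ and Proposition \ref{pdef}(2) we have $\Psi(M)=0$.

So $\Psi$ factors through $\perf\Lambda/\du$, and its restriction to the heart factors through $u$. This restriction therefore makes $X$ contractible. That is impossible, since it is fully faithful and $X$ is not contractible.
\end{proof}

This is Theorem \ref{theart}(1). We now transfer the example to a homotopy category of complexes.

Let $\au$ be the additive category of those finite free $\Lambda$-modules that are homotopy equivalent to some $\Lambda^m$, $m\ge0$. Its morphisms are the closed maps of degree $0$, {\it not} taken up to homotopy. Let $q:\au\to\au_0$ be the quotient by homotopy. Then $\au_0$ is a full subcategory of the heart, and it corresponds to the finitely generated free $R$-modules.

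For $i$ between the least and the greatest degree of a basis element of $K$, put
$$P_i=\co(K_{\le i-1}\to K_{\le i})[-i]\in\obj\au.$$
The compositions $P_i\to K_{\le i-1}[1-i]\to P_{i-1}$ of the canonical projection and inclusion make $P$ a bounded complex over $\au$. By construction $q(P)$ is the weight complex of $K$, that is, the complex $K\otimes_\Lambda R=\Phi(K)$.

Let $B$ consist of $P$ and of all contractible dg modules in $\au$, the latter being viewed as one-term complexes.

\begin{theo}
1. The composition $uq$, with target the full subcategory on $\obj\au$, is the universal additive functor making the elements of $B$ contractible.

2. Let $\du\subset K^b(\au)$ be any triangulated subcategory whose objects are made contractible by $uq$. Then the functor $\au\to K^b(\au)/\du$, applied termwise, does not make $P$ contractible.

3. No weight-exact localization of $K^b(\au)$ induces $uq$ on $\au$.
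\end{theo}
\begin{proof}
1. A null-homotopic morphism out of $M\in\obj\au$ factors through the contractible module $\co(\id_M)\in\obj\au$. So $q$ is universal among the additive functors that kill the contractible modules.

Let $F$ be an additive functor on $\au_0$. By Proposition \ref{pdef}(3) there is a distinguished triangle $F(X)[2]\to F(q(P))\to F(X)$ of bounded complexes. If $F(X)$ is contractible, so is $F(q(P))$. If $F(q(P))$ is contractible, then $F(X)$ is homotopy equivalent to $F(X)[3j]$ for all $j$; being bounded, it is contractible. It remains to apply Theorem \ref{tdesc}(5) to $u$ and $\au_0$.

2. Totalization is an exact functor $\tot:K^b(\au)\to\perf\Lambda$, and its restriction to $\au$ is $q$. Let $Y\in\obj\du$. By $(*)$, the complex $q(Y)$ of free $R$-modules has finite-dimensional homology.

The object $\Phi(\tot Y)$ is the total complex of the bounded double complex with columns $Y_i\otimes_\Lambda R$. The homology of the $i$th column is the module $q(Y_i)$ placed in degree $0$. Hence $H_*(\Phi(\tot Y))\cong H_*(q(Y))$, and $\Psi(\tot Y)=0$ by Proposition \ref{pdef}(2).

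Thus $\Psi\circ\tot$ factors through $K^b(\au)/\du$. If $P$ became contractible over this quotient, then $\Psi$ would make $q(P)$ contractible. By Proposition \ref{pdef}(1), the complex $q(P)$ would itself be contractible; yet $H_0(q(P))=k$.

3. By Corollary \ref{cdesc}(3), the kernel of such a localization would satisfy the assumption of assertion 2. This is a contradiction, because $uq(P)$ is contractible.
\end{proof}

This completes the proof of Theorem \ref{theart}.

\end{document}
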